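\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ran}{Ran}

\title{Two valleys and the complete low-energy spectrum\\ of a strained discrete honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

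\begin{document}
\maketitle

\begin{abstract}
Li and Weinstein studied a tight-binding honeycomb lattice under a slowly varying unidirectional strain of bounded gradient, and related eigenpairs of an effective Dirac operator to localized lattice states. They asked whether all low-energy localized states arise in this way. We prove that the lattice Hamiltonian is approximated, in the norm resolvent sense, by the direct sum of two Dirac operators, one for each valley. The estimate has an absolute constant and an optimal rate, holds for every parallel quasi-momentum, and depends on the strain only through its modulus of continuity. In particular, the deformation gradient may be unbounded. It yields an exact count of the localized states. Zero modes stay exactly at zero, and for smooth strains the eigenvalue error is $O(\delta^3)$, which is sharp. We also show that an eigenstate confined to one valley need not exist, so the second Dirac operator cannot be omitted. Finally, we extend the resolvent estimate to two-dimensional deformations of bounded gradient, and we compute the exact spectrum of the infinite lattice for the unregularized Landau-gauge and triaxial deformations.
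\end{abstract}

\tableofcontents

\section{Introduction}

A slow non-uniform strain of a honeycomb medium acts on waves near a Dirac point like a magnetic field. Quadratic displacements produce a constant field, and hence Landau levels, in graphene \cite{GKG} and in photonic crystals \cite{GRW}. This prediction comes from an effective Dirac operator. We ask to what extent that operator determines the spectrum of the underlying lattice.

Our starting point is the work of Li and Weinstein \cite{LW}. They consider displacements $\bm u=(0,d(X_1))^T$ varying on the length scale $\delta^{-1}$. The function $d'$ is assumed bounded with all its derivatives, and it approaches limits $\pm d_\infty$ at an integrable rate. The parallel quasi-momentum is $O(\delta)$. Their main theorem \cite[Theorem 5.1]{LW} states that an eigenpair $(E_1,\Psi_0)$ of a one-dimensional Dirac operator gives a lattice eigenvalue $\delta E_1+\delta^2E_2+o(\delta^2)$, with an eigenstate within $O(\delta)$ of a wave packet at the Dirac point $\bm K$. The converse, and the extension to triaxial deformations, are posed as open problems in \cite[Section 1.4]{LW}. The motivating example $d(X_1)=X_1^2$ lies outside their hypotheses.

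We remove these restrictions and prove the converse in a two-valley form. For this geometry both Dirac points, $\bm K$ and $\bm K'\equiv-\bm K$, have parallel quasi-momentum zero, and both contribute eigenvalues. Taking the second one into account also leads to an amendment of \cite[Theorem 5.1]{LW}; see Remark \ref{rem:LW}.

\subsection{The tight-binding model}

We use the model of \cite[Section 3.1]{LW}. Let $\Lambda=\Z\bm v_1\oplus\Z\bm v_2$, where $\bm v_1=(\frac{\sqrt3}2,-\frac32)^T$ and $\bm v_2=(0,3)^T$. Put
\[
\bm e_1=(\tfrac{\sqrt3}2,\tfrac12)^T,\quad \bm e_2=(-\tfrac{\sqrt3}2,\tfrac12)^T,\quad \bm e_3=(0,-1)^T,\qquad \bm w_\nu=\bm e_1-\bm e_\nu .
\]
Fix a real coupling constant $t_1\neq0$. For a $C^1$ displacement $\bm u$, let $g_\nu=t_1\bm e_\nu^T(\nabla\bm u)\bm e_\nu$. The Hamiltonian acts on $\psi=(\psi^A,\psi^B)^T\in l^2(\Lambda;\C^2)$ by
\begin{equation}\label{eq:H}
H^\delta=\begin{pmatrix}0&\mathbf T\\ \mathbf T^*&0\end{pmatrix},\qquad
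(\mathbf Tv)(\bm x)=\sum_{\nu=1}^3\big(1+\delta g_\nu(\delta\bm x)\big)\,v(\bm x+\bm w_\nu).
\end{equation}
For $\bm u=(0,d(X_1))^T$ it decomposes into operators $H^\delta(q)$ on $l^2(\Z;\C^2)$, indexed by the parallel quasi-momentum $q\in[-\pi,\pi]$.

\subsection{Summary of results}

\begin{itemize}
\item Theorem \ref{thm:main}, the main result, compares the resolvent of $\delta^{-1}H^\delta(q)$ with that of a pair of Dirac operators, for all $q$. The error tends to zero whenever $d'$ is uniformly continuous. It is $O(\delta)$ whenever the pseudo-magnetic field $t_1d''/2$ is bounded. The rate is optimal (Remark \ref{rem:rate}), and the approximation can fail when $d$ grows like any power larger than two (Proposition \ref{prop:growth}).

\item Theorem \ref{thm:eig} matches, with multiplicity, the isolated eigenvalues of the two Dirac operators with the eigenvalues of the lattice. For smooth strains the eigenvalues have complete expansions in odd powers of $\delta$. In particular, the coefficient $E_2$ always vanishes.

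\item Theorem \ref{thm:mix} gives deformations satisfying the hypotheses of \cite{LW} for which the eigenstates near a nonzero Dirac eigenvalue have exactly half of their mass in each valley.

\item Theorems \ref{thm:landau} and \ref{thm:triaxial} give the exact spectrum for $\bm u=(0,X_1^2)^T$ and for $\bm u=(2X_1X_2,X_1^2-X_2^2)^T$. In the first case the nonzero Landau levels broaden into bands of width comparable to $\delta$. In the second case they are exactly flat.

\item Theorem \ref{thm:2d} extends the resolvent estimate to all deformations of bounded gradient, with no translation invariance.
\end{itemize}

\subsection{Related work}

Besides \cite{LW}, the closest result is that of Drouot and Weinstein \cite{DW}. They prove a resolvent expansion for continuum honeycomb operators with a domain wall, at parallel quasi-momenta within $O(\delta)$ of a Dirac point. For armchair-type edges they obtain a block-diagonal pair of Dirac operators, and we take the two-valley picture from their work. Their perturbations are bounded and are not strains.

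Comparing lattice and continuum resolvents through a band-limited embedding is the method of Nakamura and Tadano \cite{NT}. See \cite{CGJ} for discrete Dirac operators and \cite{IJ} for a continuum limit on the hexagonal lattice. Lemma \ref{lem:compare} is a form of Post's quasi-unitary equivalence \cite{Post}. Effective dynamics in slowly modulated media is justified in \cite{BCMQ,ZMZ}, and approximate eigenfunctions of two-scale continuum operators are constructed in \cite{Meng}.

The dispersion of pseudo-Landau levels in ribbons was studied through a continuum expansion in \cite{LZF}. For special strengths of triaxial strain, a finite triangle decouples from the lattice \cite{PAS}. Rachel, G\"othel, Arovas and Vojta \cite{RGAV} computed its spectrum exactly, and \cite{NAS} observed that these energies agree with Landau levels in hyperbolic geometry. Thus the form of the eigenvalues in Theorem \ref{thm:triaxial} is known from these finite systems. What we add is a unitary equivalence for the infinite lattice, with no quantization condition on the strain. Both of our exact solutions end with the classical factorization method \cite{IH}.

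\subsection{Future directions}

\begin{enumerate}
\item For smooth strains at $q=0$, we show that the valley splitting is $O(\delta^N)$ for every $N$, and that it is generically nonzero. We do not determine its size.
\item All our results concern the lattice model \eqref{eq:H}. We do not treat strained continuum media.
\end{enumerate}

\subsection{Outline of the article}

Section \ref{sec:valleys} defines $H^\delta(q)$ and the effective operators. Section \ref{sec:main} states the results for unidirectional deformations, and Section \ref{sec:sharp} discusses their sharpness. The proofs are in Sections \ref{sec:proof} and \ref{sec:eigproof}. Section \ref{sec:2d} treats two-dimensional deformations. The exact spectra are computed in the appendices.

\subsection{Notation and conventions}

\begin{enumerate}[(1)]
\item Throughout, $0<\delta\le1$, $h=\frac{\sqrt3}2\delta$ and $\omega=e^{2\pi i/3}$. The sign $\tau\in\{+,-\}$ labels the valley.
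\item $x\lesssim y$ means $x\le Cy$ with an absolute constant $C$.
\item $\osc_\delta g=\sup\{|g(X)-g(Y)|:|X-Y|\le\delta\}$.
\item $\cM[T]=\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, $D=-i\partial_X$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.
\item For a self-adjoint operator $\mathsf H$, the graph norm is $\|f\|_{\mathsf H}=\|(\mathsf H\pm i)f\|$.
\item $\widetilde\psi(\theta)=\sum_m\psi_me^{-im\theta}$. A function of $\theta$ also denotes the corresponding Fourier multiplier on $l^2(\Z)$. Thus $(e^{i\theta}\psi)_m=\psi_{m+1}$.
\item $\cS$ is the Schwartz space. $C_b^\infty$ is the space of functions bounded with all their derivatives.
\end{enumerate}

\section{Unidirectional deformations and the two valleys}\label{sec:valleys}

\subsection{Reduction to one dimension}

Let $\bm u=(0,d(X_1))^T$ with $d\in C^1(\R)$, and set
\[
g=\tfrac12t_1d',\qquad \epsilon_m=h\,g(hm).
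\]
Then $g_1=-g_2=\frac{\sqrt3}2g$ and $g_3=0$. Write a $q$-pseudo-periodic wave function as
\[
\psi^A(m\bm v_1+n\bm v_2)=e^{iq(n-m/2)}\psi^A_m,\qquad
\psi^B(m\bm v_1+n\bm v_2)=e^{iq(n-m/2)}\psi^B_{m-1}.
\]
Since $\bm w_2=2\bm v_1+\bm v_2$ and $\bm w_3=\bm v_1+\bm v_2$, the operator \eqref{eq:H} becomes
\begin{equation}\label{eq:T}
H^\delta(q)=\cM[T],\qquad (Tv)_m=(1+\epsilon_m)v_{m-1}+e^{iq/2}v_m+(1-\epsilon_m)v_{m+1}.
\end{equation}
The $l^2_{k_\parallel}$-eigenvalue problem of \cite{LW} is the eigenvalue problem for $H^\delta(\delta k_\parallel)$.

\begin{lemma}\label{lem:sa}
If the hopping coefficients grow at most linearly, then $H^\delta$ and $H^\delta(q)$ are essentially self-adjoint on finitely supported sequences. For $H^\delta(q)$ this applies whenever $\osc_\delta g<\infty$.
\end{lemma}

\begin{proof}
Let $H$ be either operator, and suppose that $\psi,H\psi\in l^2$. Let $\phi_R=\phi(\cdot/R)$, where $\phi\in C_c^\infty$ equals $1$ on the unit ball. The commutator $[H,\phi_R]$ has finite range, and its entries are bounded uniformly in $R$. They vanish on a ball whose radius tends to infinity with $R$. Hence $\phi_R\psi\to\psi$ and $H\phi_R\psi\to H\psi$, so the maximal operator is the closure of the minimal one.
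\end{proof}

\subsection{The effective Dirac operators}

For $q\in[-\pi,\pi]$ define
\[
c=\cos\tfrac q2,\quad s=\sin\tfrac q2,\quad r=\sqrt{4-c^2},\quad \zeta=r-\frac{isc}r,\quad p=\frac s{rh},
\]
and let $\theta_q\in[\frac\pi2,\frac{2\pi}3]$ satisfy $2\cos\theta_q=-c$. Then $2\sin\theta_q=r$, and
\begin{equation}\label{eq:symbol}
T=P(\theta)+is-2i\epsilon\sin\theta,\qquad P(\theta)=c+2\cos\theta .
\end{equation}
As a function of $(\theta,\epsilon)$, this symbol vanishes at the two points $\pm(\theta_q,s/r)$. Linearizing there gives
\begin{equation}\label{eq:Dq}
L_\tau=i\tau\big[\zeta\partial_X+r(\tau p-g)\big],\qquad
\bD^{\delta,q}=\tfrac{\sqrt3}2\big(\cM[L_+]\oplus\cM[L_-]\big)\quad\text{on }L^2(\R;\C^2\oplus\C^2).
\end{equation}
If $q=\delta k$ with $k$ fixed, the coefficients converge as $\delta\to0$ to those of
\begin{equation}\label{eq:Dk}
\bD(k)=\cD_+(k)\oplus\cD_-(k),\qquad \cD_\tau(k)=\tfrac32\cM\big[i\tau(\partial_X+\tfrac{\tau k}3-g)\big].
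\end{equation}
In terms of the operator $\cD(k)=\frac32[D\sigma_1+(\frac k3-g)\sigma_2]$ of \cite{LW},
\[
\cD_+(k)=\sigma_3\cD(k)\sigma_3,\qquad \cD_-(k)=\cD(-k).
\]
These Dirac operators have constant leading coefficients and continuous potentials. They are essentially self-adjoint on $C_c^\infty$, by the same cutoff argument followed by mollification. Each eigenvalue of $\cD_\tau(k)$ is simple, because the Wronskian of two eigenfunctions is both constant and integrable.

\subsection{Envelopes of a lattice function}

For $\psi\in l^2(\Z;\C^2)$ define
\[
(J_\tau\psi)(X)=\frac1{2\pi\sqrt h}\int_{0<\tau\theta<\pi}\widetilde\psi(\theta)\,e^{i(\theta-\tau\theta_q)X/h}\,d\theta,\qquad J\psi=(J_+\psi,J_-\psi).
\]
By Plancherel's theorem and Fourier inversion, $J$ is an isometry and
\begin{equation}\label{eq:envelope}
\psi_m=\sqrt h\sum_{\tau}e^{i\tau\theta_qm}(J_\tau\psi)(hm).
\end{equation}
Thus $J_\tau\psi$ is the envelope of $\psi$ in valley $\tau$. On each component, $JJ^*$ is the Fourier projection onto an interval containing $[-1/h,1/h]$.

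\section{Main theorem: two Dirac operators determine the low-energy spectrum}\label{sec:main}

\subsection{The resolvent estimate}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $\delta\in(0,1]$, every $q\in[-\pi,\pi]$ and every continuous $g:\R\to\R$ with $\osc_\delta g<\infty$,
\begin{equation}\label{eq:main}
\Big\|J\big(\delta^{-1}H^\delta(q)-i\big)^{-1}J^*-\big(\bD^{\delta,q}-i\big)^{-1}\Big\|\le C\,(\delta+\osc_\delta g).
\end{equation}
In particular, the left side is at most $C(1+\|g'\|_\infty)\,\delta$ when $g$ is Lipschitz.
\end{theorem}

The size of $g$ does not enter the estimate. The hopping coefficients may therefore be arbitrarily far from their unstrained value.

\paragraph{Sketch of the proof.}
In Step 1 we reduce \eqref{eq:main} to an estimate on sesquilinear forms. In Step 2 we show that $\|P\psi\|$ is small for every state $\psi$ of energy $O(\delta)$. This confines $\psi$ to the two valleys, however large the strain is. In Step 3 we show that, up to commutators, the error made in linearizing \eqref{eq:symbol} is divisible by $P$. Step 4 combines these facts.

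\subsection{Eigenvalues and eigenstates}

Fix $k\in\R$, and let $E_1$ be an isolated point of $\sigma(\bD(k))$. Let $\cV\subset\{+,-\}$ be the set of $\tau$ for which $E_1$ is an eigenvalue of $\cD_\tau(k)$. For $\tau\in\cV$, let $\Phi_\tau$ be a normalized eigenfunction, and define the wave packet
\[
(\varphi_\tau)_m=\sqrt h\,\omega^{\tau m}\,\Phi_\tau(hm).
\]
Up to a constant phase and an $O(\delta)$ error, $\varphi_+$ is the approximate eigenstate of \cite{LW}.

\begin{theorem}\label{thm:eig}
Let $g$ be uniformly continuous, let $k\in\R$, and put $\eta_\delta=\delta+\osc_\delta g$. Let $\cI$ be a compact interval. If $\cI\cap\sigma(\bD(k))=\emptyset$, then $H^\delta(\delta k)$ has no spectrum in $\delta\cI$ for small $\delta$. If $\cI\cap\sigma(\bD(k))=\{E_1\}$ with $E_1$ in the interior of $\cI$, then the following hold for small $\delta$.
\begin{enumerate}[(a)]
\item The spectrum of $H^\delta(\delta k)$ in $\delta\cI$ consists of exactly $|\cV|$ eigenvalues, counted with multiplicity. Each equals $\delta E_1+O(\delta\eta_\delta)$.
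\item The corresponding spectral projection is $\Pi_\delta=\sum_{\tau\in\cV}\langle\varphi_\tau,\cdot\rangle\varphi_\tau+O(\eta_\delta)$ in operator norm.
\item If $E_1=0$, these eigenvalues are exactly zero, and their eigenstates are supported on one sublattice.
\item If $g'\in C_b^\infty$, the eigenvalues can be labelled by $\tau\in\cV$ so that they have asymptotic expansions
\[
E^\delta_\tau\sim\delta E_1+\delta^3E_{3,\tau}+\delta^5E_{5,\tau}+\cdots
\]
to all orders, with only odd powers. For $k=0$ the two expansions coincide.
\end{enumerate}
The constants may depend on $g$, $k$ and $\cI$.
\end{theorem}

Any compact subset of a gap in the essential spectrum of $\bD(k)$ is covered by finitely many such intervals. The theorem therefore accounts for every lattice eigenstate with rescaled energy in that subset. This answers the converse question of \cite{LW}: all these states come from $\cD(k)$ and $\cD(-k)$ together. For example, under the hypotheses of \cite{LW} both operators have a zero mode, so $\ker H^\delta(\delta k)$ has dimension exactly two.

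If $|\cV|=1$ or $E_1=0$, then $\Pi_\delta\varphi_\tau$ is an eigenstate within $O(\eta_\delta)$ of $\varphi_\tau$. In general no such eigenstate exists.

\begin{theorem}\label{thm:mix}
Let $k=0$ and $g_\star'\in C_b^\infty$. Suppose that $\cD(0)$, formed with $g=g_\star$, has an isolated eigenvalue $E_\star\ne0$. Then there are $\varepsilon,\delta_0>0$ and a compact interval $\cI$ centered at $E_\star$ with the following property. Give
\[
\mathcal U=\{\phi\in C^\infty(\R;\R):\operatorname{supp}\phi\subset[-1,1],\ \|\phi\|_\infty<\varepsilon\}
\]
the $C^\infty$ topology. For $g=g_\star+\phi$ with $\phi$ in a dense $G_\delta$ subset of $\mathcal U$:
\begin{enumerate}[(a)]
\item the spectrum of $\cD(0)$ in $\cI$ is a single interior point $E_1$;
\item for every rational $\delta<\delta_0$, both eigenvalues of $H^\delta(0)$ in $\delta\cI$ are simple, and each corresponding eigenstate $\psi$ satisfies $\|J_+\psi\|=\|J_-\psi\|$.
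\end{enumerate}
Consequently $\|\psi-\varphi_+\|\ge2^{-1/2}-o(1)$ as $\delta\to0$ through the rationals, however $\psi$ is normalized.
\end{theorem}

\begin{remark}[Comparison with \cite{LW}]\label{rem:LW}
Take $g_\star=2\tanh X$. One diagonal entry of $\frac49\cD(0)^2$ is $-\partial_X^2+4-6\sech^2X$, which has the eigenfunction $\sech X\tanh X$ with eigenvalue $3$. Hence $E_\star=\frac{3\sqrt3}2$ is an eigenvalue in the gap $(-3,3)$. Every $g_\star+\phi$ satisfies the hypotheses of \cite[Theorem 5.1]{LW} with $k_\parallel=0$. Theorem \ref{thm:mix} thus shows that the single-valley form of the eigenstate asserted there cannot hold in full generality.

The step affected is \cite[Lemma 7.1(i)]{LW}, which bounds the multipliers $\Gamma_1,\Gamma_2$ from below away from the origin. For $k_\parallel=0$ they also vanish at transverse momentum $4\pi/(3\sqrt3)$, which is the second Dirac point. The eigenvalue statement of that theorem, for eigenvalues in the gap, is recovered and sharpened by Theorem \ref{thm:eig}. The second valley also explains the doubled eigenvalues in the computations of \cite[Section 6]{LW}.
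\end{remark}

\section{Sharpness and the Landau-gauge deformation}\label{sec:sharp}

The deformation $d(X_1)=X_1^2$ has $g=t_1X$, so Theorems \ref{thm:main} and \ref{thm:eig} apply to it without regularization. In this case the spectrum can also be computed exactly. The proof is in Appendix \ref{app:landau}.

\begin{theorem}\label{thm:landau}
Let $\bm u=(0,X_1^2)^T$ and $\gamma=\frac34t_1\delta^2$, with $|\gamma|<1$. Put $a_n=2+\gamma-2|\gamma|n$. For every $q\in[-\pi,\pi]$, the essential spectrum of $H^\delta(q)$ is $\{E:|E|\ge a_0-c\}$, where $c=\cos\frac q2$. The rest of the spectrum consists of the eigenvalues $\pm E_n(q)$, where
\[
E_n(q)=\sqrt{(a_0^2-a_n^2)\Big(1-\frac{c^2}{a_n^2}\Big)},\qquad n=0,1,2,\dots,\quad a_n>\sqrt{a_0c}.
\]
Each of these eigenvalues, including $E_0=0$, has multiplicity exactly two.
\end{theorem}

For fixed $n\geq1$ and $k$, Taylor expansion gives
\[
E_n(\delta k)=\tfrac32\sqrt{2n|t_1|}\;\delta\Big[1+\Big(\frac{5t_1-7n|t_1|}{16}+\frac{k^2}{24}\Big)\delta^2+O(\delta^4)\Big].
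\]
The correction is nonzero at $k=0$, so the $O(\delta^3)$ error in Theorem \ref{thm:eig}(d) is sharp. For fixed $q$ we have instead
\begin{equation}\label{eq:band}
\delta^{-1}E_n(q)\longrightarrow\tfrac32\sqrt{2n|t_1|}\,\sqrt{1+\tfrac13\sin^2\tfrac q2}.
\end{equation}
So each nonzero Landau level varies by the factor $2/\sqrt3$ across the Brillouin zone. In particular, the $q$-dependent coefficients in \eqref{eq:Dq} cannot be replaced by those of \eqref{eq:Dk} uniformly in $q$.

\begin{remark}[Both terms in \eqref{eq:main} are needed]\label{rem:rate}
The two operators compared in \eqref{eq:main} are normal. The left side is therefore at least the Hausdorff distance between their spectra, for any choice of isometry $J$. Let $q=0$.

If $g=0$, then $\sigma(H^\delta(0))=[-3,3]$ and $\sigma(\bD^{\delta,0})=\R$. The point $(6/\delta-i)^{-1}$ shows that the distance is $\gtrsim\delta$.

If $g=\varepsilon\sin^2(\pi X/h)$ with $0<\varepsilon\le1$, the lattice operator is the same as for $g=0$. On the other hand, $\partial_X-g=e^{b}(\partial_X-\frac\varepsilon2)e^{-b}$, where $b=\int_0^X(g-\frac\varepsilon2)$ satisfies $|b|\le1$. So $\bD^{\delta,0}$ has a gap of width $\gtrsim\varepsilon$ around zero, and the distance is $\gtrsim\varepsilon=\osc_\delta g$.
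\end{remark}

Theorem \ref{thm:main} allows displacements of quadratic growth. No higher power can be allowed.

\begin{proposition}\label{prop:growth}
Let $g=(1+X^2)^{a/2}$ with $a>1$. Then $\bD^{\delta,0}=\bD(0)$ has no spectrum in $(-\frac32,\frac32)$. Nevertheless, for every $\delta$, zero is an eigenvalue of every self-adjoint extension of $H^\delta(0)$ from the finitely supported sequences.
\end{proposition}

\begin{proof}
The first claim follows from $\operatorname{Re}\langle f,(g\pm\partial_X)f\rangle\ge\|f\|^2$. With $y_m=\epsilon_mv_m$, the equation $T^*v=0$ reads
\[
(1+\epsilon_{m+1}^{-1})\,y_{m+1}+\epsilon_m^{-1}y_m=(1-\epsilon_{m-1}^{-1})\,y_{m-1}.
\]
Choose nonzero initial data far to the left, where $\epsilon_m>1$. The recursion can then be solved in both directions. Since $\sum_m\epsilon_m^{-1}<\infty$, the solution $y$ is bounded, and so $v\in l^2$. With $\phi_R$ as in Lemma \ref{lem:sa}, the sequence $T^*(\phi_Rv)$ has $O(R)$ nonzero entries, each of size $O(1/R)$. Hence $(v,0)^T$ lies in the kernel of the closure of the minimal operator.
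\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Replace $g$ by its piecewise linear interpolant at the points $hm$. This leaves $H^\delta(q)$ unchanged, and it changes $\bD^{\delta,q}$ by an operator of norm at most $\sqrt3\osc_\delta g$. The interpolant has Lipschitz constant at most $h^{-1}\osc_\delta g$. We may therefore assume that $g$ has a finite Lipschitz constant $\ell$, and it suffices to prove the bound $C(1+\ell)h$. All implicit constants in this section are absolute.

\subsection{Step 1: An abstract comparison lemma}

\begin{lemma}\label{lem:compare}
Let $\mathsf H$ and $\mathsf D$ be self-adjoint operators on Hilbert spaces $\mathfrak H$ and $\mathfrak K$. Let $J:\mathfrak H\to\mathfrak K$ be an isometry, and let $I:\mathfrak K\to\mathfrak H$ be bounded. Suppose that, for $\psi$ in a core of $\mathsf H$ and $f$ in a core of $\mathsf D$,
\begin{gather}
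|\langle\mathsf H\psi,If\rangle-\langle\psi,I\mathsf Df\rangle|\le\eta\|\psi\|_{\mathsf H}\|f\|_{\mathsf D},\label{eq:c1}\\
\|(J-I^*)\psi\|\le\eta\|\psi\|_{\mathsf H},\qquad \|(J^*-I)f\|+\|(1-JJ^*)f\|\le\eta\|f\|_{\mathsf D}.\label{eq:c2}
\end{gather}
Then $\|J(\mathsf H-i)^{-1}J^*-(\mathsf D-i)^{-1}\|\le4\eta$.
\end{lemma}

\begin{proof}
The hypotheses extend to the full domains. Taking $\psi=(\mathsf H+i)^{-1}\psi_0$ and $f=(\mathsf D-i)^{-1}f_0$ in \eqref{eq:c1} gives $\|I(\mathsf D-i)^{-1}-(\mathsf H-i)^{-1}I\|\le\eta$. By \eqref{eq:c2}, replacing $I$ by $J^*$ costs at most $2\eta$. Now multiply by $J$ on the left and use $\|(1-JJ^*)(\mathsf D-i)^{-1}\|\le\eta$.
\end{proof}

We apply the lemma with $\mathsf H=\delta^{-1}H^\delta(q)$ and $\mathsf D=\bD^{\delta,q}$.

\subsection{Step 2: Localization to the two valleys}

Put $G_\tau=g-\tau p$. On sequences, $G_\tau$ acts as multiplication by $G_\tau(hm)$.

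\begin{lemma}\label{lem:apriori}
For finitely supported $\psi$ and for $f=(f_+,f_-)\in C_c^\infty$,
\[
\|P\psi\|\lesssim h\sqrt{1+\ell}\,\|\psi\|_{\mathsf H},\qquad
\|f_\tau'\|+\|G_\tau f_\tau\|\lesssim\sqrt{1+\ell}\,\|f\|_{\mathsf D}.
\]
\end{lemma}

\begin{proof}
Write $T=P+B$ with $B=is-2i\epsilon\sin\theta$. Then
\[
PB+B^*P=-2i\big([P,\epsilon]\sin\theta-[\sin\theta,\epsilon]P\big),\qquad PB^*+BP=2i[P\sin\theta,\epsilon].
\]
Since $\|[e^{\pm i\theta},\epsilon]\|\le\ell h^2$ and $\|P\|\le3$, both operators have norm at most $10\ell h^2$. Expand $\|T\psi^B\|^2+\|T^*\psi^A\|^2$ and discard the nonnegative terms $\|B\psi^B\|^2$ and $\|B^*\psi^A\|^2$. This gives
\[
\|P\psi\|^2\le\|H^\delta(q)\psi\|^2+10\ell h^2\|\psi\|^2,
\]
which is the first bound.

Next, $L_\tau=i\tau(r\partial_X+Y)$, where $Y=(sc/r)D-rG_\tau$ is symmetric. For scalar $v\in C_c^\infty$, integration by parts gives
\[
\|(\pm r\partial_X+Y)v\|^2=r^2\|v'\|^2+\|Yv\|^2\pm r^2\int g'|v|^2 .
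\]
Since $\sqrt3\le r\le2$, this controls $\|v'\|$ and $\|Yv\|$, and hence $\|G_\tau v\|$.
\end{proof}

From $P(\theta)=2(\cos\theta-\cos\theta_q)$ and $\theta_q\in[\frac\pi2,\frac{2\pi}3]$ we also get
\begin{equation}\label{eq:Plower}
|P(\theta)|\gtrsim|\theta-\tau\theta_q|\qquad\text{for }0\le\tau\theta\le\pi .
\end{equation}

\subsection{Step 3: The linearization error}

Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $I_\tau=J_\tau^*\chi(hD)$ and $If=I_+f_++I_-f_-$. If $\check\chi$ denotes the inverse Fourier transform of $\chi$, then
\[
(I_\tau v)_m=\sqrt h\,e^{i\tau\theta_qm}\int\check\chi(m-y)\,v(hy)\,dy .
\]
For every bounded multiplier $F$,
\begin{equation}\label{eq:I}
F(\theta)I_\tau=I_\tau F(\tau\theta_q+hD),\qquad \|G_\tau I_\tau-I_\tau G_\tau\|\lesssim\osc_hg\le\ell h .
\end{equation}
The identity is immediate on the Fourier side. The inequality follows from Schur's test, because $|g(hm)-g(hy)|\le(1+|m-y|)\osc_hg$ and $\check\chi\in\cS$.

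\begin{lemma}\label{lem:error}
For $f\in C_c^\infty$ we have $\mathsf HIf-I\mathsf Df=PR_1+R_2$, where
\[
\|R_1\|\lesssim\sum_\tau\big(\|f_\tau'\|+\|G_\tau f_\tau\|\big),\qquad\|R_2\|\lesssim\ell h\|f\|.
\]
\end{lemma}

\begin{proof}
The sequence $If$ decays rapidly, so it lies in the domain of $\mathsf H$. By \eqref{eq:symbol},
\[
h^{-1}T=h^{-1}t_\tau(\theta)-2iG_\tau\sin\theta,\qquad t_\tau(\theta)=P(\theta)+is-\frac{2i\tau s}r\sin\theta .
\]
We have $t_\tau(\tau\theta_q)=0$ and $t_\tau'(\tau\theta_q)=-\tau\zeta$, while $L_\tau=-\tau\zeta D-2i\sin(\tau\theta_q)G_\tau$. For $0<|\xi|\le1$ set
\[
\rho_1(\xi)=\frac{t_\tau(\tau\theta_q+\xi)+\tau\zeta\xi}{\xi\,P(\tau\theta_q+\xi)},\qquad
\rho_2(\xi)=-2i\,\frac{\sin(\tau\theta_q+\xi)-\sin(\tau\theta_q)}{P(\tau\theta_q+\xi)},
\]
and let $\rho_1=\rho_2=0$ elsewhere. By Taylor's theorem and \eqref{eq:Plower}, $|\rho_1|+|\rho_2|\lesssim1$.

Let $v\in C_c^\infty$ be scalar. In $G_\tau\sin\theta\,I_\tau v$, move $G_\tau$ to the right, first through $\sin\theta$ and then through $I_\tau$. Each move costs $O(\ell h\|v\|)$. Using \eqref{eq:I}, we obtain
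\[
h^{-1}TI_\tau v-I_\tau L_\tau v=P\,I_\tau\big[\rho_1(hD)Dv+\rho_2(hD)G_\tau v\big]+O(\ell h\|v\|).
\]
Since $h^{-1}T^*=h^{-1}\overline{t_\tau}(\theta)+2i\sin\theta\,G_\tau$, the same formula holds for $T^*$ and $L_\tau^*$, with $\overline{\rho_1}$ and $\overline{\rho_2}$. Sum over the components of $f$ and multiply by $h/\delta=\sqrt3/2$.
\end{proof}

\subsection{Step 4: Completion of the proof}

By Lemmas \ref{lem:error} and \ref{lem:apriori}, the left side of \eqref{eq:c1} is at most
\[
\|P\psi\|\|R_1\|+\|\psi\|\|R_2\|\lesssim(1+\ell)h\,\|\psi\|_{\mathsf H}\|f\|_{\mathsf D}.
\]
By \eqref{eq:Plower}, $\|(J-I^*)\psi\|=\|(1-\chi(hD))J\psi\|\lesssim\|P\psi\|$. The operators $J^*-I$ and $1-JJ^*$ annihilate frequencies $|\xi|\le1/(2h)$, so
\[
\|(J^*-I)f\|+\|(1-JJ^*)f\|\lesssim h\|f'\|.
\]
Lemma \ref{lem:apriori} now gives \eqref{eq:c2}. Lemma \ref{lem:compare} applies with $\eta\lesssim(1+\ell)h$, and the theorem follows.\qed

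\section{Proofs of Theorems \ref{thm:eig} and \ref{thm:mix}}\label{sec:eigproof}

In this section $q=\delta k$ and $\mathsf H=\delta^{-1}H^\delta(\delta k)$. Constants may depend on $g$, $k$ and $\cI$.

\subsection{Counting the eigenvalues}

As $\delta\to0$,
\[
\zeta=\sqrt3+O(\delta),\quad r=\sqrt3+O(\delta^2),\quad p=\tfrac k3+O(\delta^2),\quad\theta_q=\tfrac{2\pi}3+O(\delta^2).
\]
A uniformly continuous function is the sum of a Lipschitz function and a bounded one. The computation in Lemma \ref{lem:apriori} therefore gives $\|f'\|+\|gf\|\le C\|f\|_{\bD(k)}$. Hence $\|(\bD^{\delta,q}-\bD(k))f\|\le C\delta\|f\|_{\bD(k)}$, and the resolvents of these two operators at $i$ differ by $O(\delta)$.

Define the isometry $\widehat J$ by $\widehat J_\tau=e^{i\tau(\theta_q-2\pi/3)X/h}J_\tau$. Conjugation by these phases changes $\bD(k)$ by an operator of norm $O(\delta)$. By Theorem \ref{thm:main}, the unitary operators
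\[
U_\delta=1+2i\widehat J(\mathsf H-i)^{-1}\widehat J^*,\qquad U=1+2i(\bD(k)-i)^{-1}
\]
satisfy $\|U_\delta-U\|\le C\eta_\delta$. Here $U$ is the Cayley transform of $\bD(k)$. The operator $U_\delta$ is unitarily equivalent to the direct sum of the Cayley transform of $\mathsf H$ and an identity. Their spectra are within Hausdorff distance $C\eta_\delta$. This proves the first assertion of Theorem \ref{thm:eig}. In the second case it shows that $\sigma(\mathsf H)\cap\cI$ lies within $O(\eta_\delta)$ of $E_1$.

Let $F\in C_c^\infty$ be supported in $\cI$ and equal to $1$ near $E_1$. Write $F(E)=\sum_{n\in\Z}c_n\big(\frac{E+i}{E-i}\big)^n$. This is the Fourier series of a smooth function on the circle that vanishes at $1$. Since $\|U_\delta^n-U^n\|\le|n|\,\|U_\delta-U\|$, and $F(\mathsf H)=\Pi_\delta$ for small $\delta$, we get
\begin{equation}\label{eq:proj}
\|\widehat J\,\Pi_\delta\widehat J^*-F(\bD(k))\|\le C\eta_\delta .
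\end{equation}
Both operators are orthogonal projections, and the second has rank $|\cV|$. For small $\delta$ their ranks agree, which proves (a).

For (b) we use the elementary inequality
\begin{equation}\label{eq:sample}
h\sum_m|v(hm)|^2\le2\|v\|^2+2h^2\|v'\|^2 .
\end{equation}
Regard $\Phi_\tau\in H^1$ as an element of the $\tau$ component, and let $v=(1-\widehat J\widehat J^*)\Phi_\tau$. Then $\|v'\|\le\|\Phi_\tau'\|$ and $\|v\|\le Ch\|\Phi_\tau'\|$. By \eqref{eq:envelope}, $(\varphi_\tau-\widehat J^*\Phi_\tau)_m=\sqrt h\,\omega^{\tau m}v(hm)$. Thus
\begin{equation}\label{eq:packet}
\varphi_\tau=\widehat J^*\Phi_\tau+O(\delta),\qquad\widehat J\varphi_\tau=\Phi_\tau+O(\delta).
\end{equation}
Multiplying \eqref{eq:proj} by $\widehat J^*$ on the left and by $\widehat J$ on the right gives (b).

\subsection{Exact zero modes}

Let $E_1=0$. By (a) we may take $\cI$ symmetric about zero. Since $\sigma_3$ anticommutes with $\mathsf H$, it then commutes with $\Pi_\delta$. The solutions of $\cD_\tau(k)\Phi=0$ have
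\[
\Phi^A\propto\exp\Big(\tfrac{\tau k}3X-\int_0^Xg\Big),\qquad\Phi^B\propto\exp\Big(-\tfrac{\tau k}3X+\int_0^Xg\Big).
\]
The product of a function of the first kind and one of the second kind, for any two valleys, has the form $e^{\lambda X}$ and is not integrable. Hence all square-integrable zero modes lie on the same sublattice. That is, $\sigma_3\varphi_\tau=\varsigma\varphi_\tau$ with one sign $\varsigma$ for all $\tau\in\cV$.

By (b), the orthogonal projection $\frac12(1-\varsigma\sigma_3)\Pi_\delta$ has norm $O(\eta_\delta)$, so it vanishes. Thus $\Ran\Pi_\delta$ is supported on one sublattice. The operator $\mathsf H$ preserves this range and exchanges the sublattices. Therefore $\mathsf H\Pi_\delta=0$, which proves (c).

\subsection{Expansion to all orders}

Assume $g'\in C_b^\infty$ and fix $\tau\in\cV$.

\begin{lemma}\label{lem:schwartz}
If $f$ is in the domain of $\cD_\tau(k)$ and $(\cD_\tau(k)-E_1)f=F\in\cS$, then $f\in\cS$.
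\end{lemma}

\begin{proof}
Since $E_1$ is isolated and simple, $\|v\|\le C\|(\cD_\tau(k)-E_1)v\|+|\langle\Phi_\tau,v\rangle|$ on the domain. If $v$ is supported in $|X|\ge R$ with $R$ large, the last term is at most $\frac12\|v\|$. Apply this to $v=Wf$, where $W=\min\{(|X|-R)_+,n\}^j$ and $j\geq1$. We obtain $\|Wf\|\le C(\|WF\|+\|W'f\|)$. Letting $n\to\infty$ and inducting on $j$ shows that $X^jf\in L^2$ for all $j$. The differential equation then gives the same for every derivative of $f$.
\end{proof}

For $\delta$ of either sign and $h=\frac{\sqrt3}2\delta$, define a symmetric operator on $\cS$ by
\[
\cH(\delta)=\cM[\mathcal T(\delta)],\qquad
\mathcal T(\delta)=e^{i\delta k/2}+\omega^{-\tau}(1+hg)e^{-h\partial_X}+\omega^{\tau}(1-hg)e^{h\partial_X}.
\]
By \eqref{eq:T}, $H^\delta(\delta k)$ maps the sequence $\omega^{\tau m}\Phi(hm)$ to $\omega^{\tau m}(\cH(\delta)\Phi)(hm)$. For $\Phi\in\cS$, the map $\delta\mapsto\cH(\delta)\Phi$ is smooth with values in $\cS$. Its Taylor series is $\sum_{j\ge1}\delta^j\cH_j\Phi$, with $\cH_1=\cD_\tau(k)$. Starting from $\Phi^{(0)}=\Phi_\tau$, solve successively
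\[
(\cH_1-E_1)\Phi^{(n)}=\sum_{j=1}^n(E_{j+1,\tau}-\cH_{j+1})\Phi^{(n-j)},\qquad n\ge1,
\]
choosing $E_{n+1,\tau}$ so that the right side is orthogonal to $\Phi_\tau$. By Lemma \ref{lem:schwartz}, every $\Phi^{(n)}$ lies in $\cS$. We obtain a formal eigenpair $\Phi(\delta)=\sum_n\delta^n\Phi^{(n)}$ and $E(\delta)=\sum_j\delta^jE_{j,\tau}$, with $E_{1,\tau}=E_1$.

\paragraph{The series is real and odd.}
Let $(\Phi^\sharp,E^\sharp)$ be any formal eigenpair whose leading term is a nonzero multiple of $\Phi_\tau$. Symmetry of $\cH(\delta)$ gives $(E^\sharp-\overline E)\langle\Phi,\Phi^\sharp\rangle=0$ as formal series, so $E^\sharp=\overline E$. Taking $\Phi^\sharp=\Phi$ shows that $E$ is real.

Complex conjugation turns $\mathcal T(\delta)$ into $\mathcal T(-\delta)$, and $\sigma_3$ anticommutes with $\cH(\delta)$. Hence
\[
\Phi^\sharp(\delta)=\sigma_3\overline{\Phi(-\delta)},\qquad E^\sharp(\delta)=-E(-\delta)
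\]
is also a formal eigenpair. Its leading term is an eigenfunction for the simple eigenvalue $E_1$. Therefore $E(\delta)=-E(-\delta)$. When $k=0$, conjugation also exchanges the operators $\cH(\delta)$ of the two valleys, so their series coincide.

\paragraph{The series describes the true eigenvalues.}
Fix $N$. Let $e_\tau=\sum_{j\le N}\delta^jE_{j,\tau}$, and let $v_\tau$ be the normalization of the sequence $\sqrt h\,\omega^{\tau m}\sum_{n<N}\delta^n\Phi^{(n)}(hm)$. By Taylor's theorem and \eqref{eq:sample},
\[
\|(H^\delta(\delta k)-e_\tau)v_\tau\|=O(\delta^{N+1}),\qquad\text{and hence}\qquad\|(1-\Pi_\delta)v_\tau\|=O(\delta^N).
\]
If $|\cV|=2$, Poisson summation gives $\langle v_+,v_-\rangle=O(\delta^N)$, because $\omega^2\ne1$. By (a), orthonormalizing the vectors $\Pi_\delta v_\tau$ gives a basis of $\Ran\Pi_\delta$. In this basis the matrix of $H^\delta(\delta k)$ is $\operatorname{diag}(e_\tau)+O(\delta^N)$. Its ordered eigenvalues therefore differ from the ordered $e_\tau$ by $O(\delta^N)$. Label the eigenvalues according to the lexicographic order of the formal series. Since $N$ is arbitrary, (d) follows. This completes the proof of Theorem \ref{thm:eig}.\qed

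\subsection{Valley mixing: proof of Theorem \ref{thm:mix}}

Choose $\cI$ so that it meets $\sigma(\cD(0))$, for $g=g_\star$, only at its center $E_\star$. For $k=0$ both valleys have this eigenvalue. Let $\Phi_\star$ and $\varphi_\star$ be the eigenfunction and wave packet of $g_\star$ in the valley $+$.

Adding $\phi\in\mathcal U$ to $g_\star$ changes $\mathsf H$ and $\cD(0)$ by at most $\sqrt3\,\varepsilon$ in norm. Take $\varepsilon$ and $\delta_0$ small. Then (a) holds for all $\phi\in\mathcal U$. By Theorem \ref{thm:eig} for $g_\star$, the perturbed operator $\mathsf H$ has exactly two eigenvalues in $\cI$ for $\delta<\delta_0$, and they lie away from the endpoints. Their spectral projection $\Pi_{\delta,\phi}$ satisfies
\[
\|\Pi_{\delta,\phi}\varphi_\star-\varphi_\star\|\le C(\varepsilon+\delta),
\]
with $C$ independent of $\phi$.

Consider $\mathcal Q(\psi)=\sum_{|hm|<1}|\psi_m^A|\,|\psi^B_{m-1}-\psi^B_{m+1}|$. It is Lipschitz on bounded subsets of $l^2$, uniformly in $\delta$. By convergence of Riemann sums,
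\[
\lim_{\delta\to0}\mathcal Q(\varphi_\star)=\sqrt3\int_{-1}^1|\Phi_\star^A|\,|\Phi_\star^B|\,dX .
\]
This limit is positive. Otherwise one component of $\Phi_\star$ would vanish on an interval. Since $E_\star\ne0$, so would the other, and then $\Phi_\star\equiv0$. After decreasing $\varepsilon$ and $\delta_0$, we thus have $\mathcal Q(\Pi_{\delta,\phi}\varphi_\star)>0$ for all $\phi\in\mathcal U$ and $\delta<\delta_0$.

Fix $\delta<\delta_0$. The set of $\phi\in\mathcal U$ for which the two eigenvalues are distinct is open. We claim that it is dense. Suppose that they coincide at $\phi$. The matrix $H^\delta(0)$ is real, so the eigenspace is the complexification of a real plane $V$. Since $\mathcal Q$ does not vanish on the eigenspace, there is an $m$ with $|hm|<1$ such that both linear forms
\[
l_1(\psi)=\psi_m^A,\qquad l_2(\psi)=\psi^B_{m-1}-\psi^B_{m+1}
\]
are nonzero on $V$. Let $b\in C_c^\infty((-1,1))$ be real, equal to $1$ at $hm$, and zero at all other points of $h\Z$. By \eqref{eq:T}, replacing $\phi$ by $\phi+tb$ changes the quadratic form of $H^\delta(0)$ on $V$ by $2th\,l_1l_2$. The form $l_1l_2$ is not identically zero, but it vanishes on a line. So it has two distinct eigenvalues. By first-order perturbation theory for a degenerate eigenvalue \cite{Kato}, the double eigenvalue splits for small $t\ne0$. This proves the claim.

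By Baire's theorem, both eigenvalues are simple for all rational $\delta<\delta_0$ and all $\phi$ in a dense $G_\delta$ subset of $\mathcal U$. Each eigenstate is then a multiple of a real sequence. Hence $|\widetilde\psi(-\theta)|=|\widetilde\psi(\theta)|$, and $\|J_+\psi\|=\|J_-\psi\|$. Finally, \eqref{eq:packet} gives $(\|J_+\varphi_+\|,\|J_-\varphi_+\|)\to(1,0)$, a point at distance $2^{-1/2}$ from the diagonal. Since $J$ is an isometry, the last assertion follows.\qed

\section{Deformations without translation invariance}\label{sec:2d}

\subsection{Deformations of bounded gradient}

Let $\bm K=(\frac{4\pi}{3\sqrt3},0)^T$. The symbol $\Omega(\bm k)=\sum_\nu e^{i\bm k\cdot\bm w_\nu}$ of the unstrained operator $\mathbf T$ vanishes exactly on $\pm\bm K+\Lambda^*$, where $\Lambda^*$ is the dual lattice. Let $\mathcal B_\tau$ be the set of points closer to $\tau\bm K$ than to any other zero. These two triangles form a fundamental cell for $\Lambda^*$, up to a null set. Each contains the unit disc about its center. With $\widetilde\psi(\bm k)=\sum_{\bm x}\psi(\bm x)e^{-i\bm k\cdot\bm x}$, the formula
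\[
(\mathbf J_\tau\psi)(\bm X)=\frac{(3\sqrt3/2)^{1/2}}{(2\pi)^2\delta}\int_{\mathcal B_\tau}\widetilde\psi(\bm k)\,e^{i(\bm k-\tau\bm K)\cdot\bm X/\delta}\,d\bm k
\]
defines an isometry $\mathbf J=(\mathbf J_+,\mathbf J_-)$ into $L^2(\R^2;\C^2\oplus\C^2)$. Put
\[
\mathbf L_\tau=\sum_{\nu=1}^3e^{i\tau\bm K\cdot\bm w_\nu}(\bm w_\nu\cdot\nabla+g_\nu),\qquad\mathbf D=\cM[\mathbf L_+]\oplus\cM[\mathbf L_-].
\]
The first summand is the effective magnetic Dirac Hamiltonian derived formally in \cite[Section 3]{LW}. The second is its complex conjugate.

\begin{theorem}\label{thm:2d}
If the $g_\nu$ are continuous and bounded in absolute value by $M$, then
\[
\big\|\mathbf J(\delta^{-1}H^\delta-i)^{-1}\mathbf J^*-(\mathbf D-i)^{-1}\big\|\lesssim(1+M)^2\delta+\max_\nu\osc_\delta g_\nu .
\]
\end{theorem}

\begin{proof}
We follow Section \ref{sec:proof}, with $\mathsf H=\delta^{-1}H^\delta$, $P=|\Omega|$ and $D=-i\nabla$. Since $|\nabla\Omega(\tau\bm K)\cdot\bm\xi|=\frac32|\bm\xi|$, we have $P(\bm k)\gtrsim|\bm k-\tau\bm K|$ on $\mathcal B_\tau$. The strain terms of $\mathsf H$ and $\mathbf D$ have norm at most $3M$, so
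\begin{equation}\label{eq:apriori2}
\|P\psi\|\lesssim(1+M)\delta\|\psi\|_{\mathsf H},\qquad\|\nabla f\|\lesssim(1+M)\|f\|_{\mathbf D}.
\end{equation}
Let $I_\tau=\mathbf J_\tau^*\chi(\delta D)$, where $\chi$ is a smooth cutoff supported in the unit disc and equal to $1$ near the origin. As in \eqref{eq:I}, moving $g_\nu$ through a shift $e^{i\bm k\cdot\bm w_\nu}$ or through $I_\tau$ costs $O(\osc_\delta g_\nu)$. Hence
\[
\delta^{-1}\mathbf TI_\tau v-I_\tau\mathbf L_\tau v=P\,I_\tau\Big[\rho_0(\delta D)|D|v+\sum_{\nu=1}^3\rho_\nu(\delta D)g_\nu v\Big]+O\big(\max_\nu\osc_\delta g_\nu\,\|v\|\big),
\]
where the functions
\[
\rho_0(\bm\xi)=\frac{\Omega(\tau\bm K+\bm\xi)-\nabla\Omega(\tau\bm K)\cdot\bm\xi}{|\bm\xi|\,P(\tau\bm K+\bm\xi)},\qquad
\rho_\nu(\bm\xi)=e^{i\tau\bm K\cdot\bm w_\nu}\frac{e^{i\bm\xi\cdot\bm w_\nu}-1}{P(\tau\bm K+\bm\xi)}
\]
are bounded on the unit disc. The same formula holds for the adjoints, with conjugated multipliers. Together with \eqref{eq:apriori2}, this gives \eqref{eq:c1} with the stated error. The bounds \eqref{eq:c2} follow from \eqref{eq:apriori2} as in Step 4. Now apply Lemma \ref{lem:compare}.
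\end{proof}

Theorem \ref{thm:2d} gives convergence for every regularization of the triaxial deformation whose gradient is bounded and uniformly continuous. In contrast with Theorem \ref{thm:main}, boundedness cannot be dropped. For $\bm u=(0,X_1^2)^T$ the spectrum of $\mathbf D$ consists of the Landau levels $\pm\frac32\sqrt{2n|t_1|}$. By \eqref{eq:band}, the spectrum of $\delta^{-1}H^\delta$ contains bands that converge to intervals of positive length.

\subsection{The triaxial deformation}

For the triaxial deformation there is no such broadening, and no regularization is needed. The proof is in Appendix \ref{app:triaxial}.

\begin{theorem}\label{thm:triaxial}
Let $\bm u=(2X_1X_2,X_1^2-X_2^2)^T$ and $|t_1|\delta^2<1$. Put $\varkappa=\dfrac{1+t_1\delta^2}{|t_1|\delta^2}$. Then, on $l^2(\Lambda;\C^2)$,
\[
\sigma(H^\delta)=\Big\{\pm3|t_1|\delta^2\sqrt{n(2\varkappa-n)}:n\in\Z,\ 0\le n<\varkappa\Big\}\ \cup\ \big\{E:|E|\ge3(1+t_1\delta^2)\big\}.
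\]
Each point of the first set is an eigenvalue of infinite multiplicity.
\end{theorem}

For fixed $n$ these eigenvalues are $\pm3\delta\sqrt{2n|t_1|}+O(\delta^3)$. The leading terms are $\delta$ times the Landau levels of $\mathbf D$, whose pseudo-magnetic field has strength $4|t_1|$.

\section{Summary and conclusion}

For unidirectional strains, the low-energy spectrum of the lattice is governed by two Dirac operators. This holds at every parallel quasi-momentum and for displacements of up to quadratic growth, with an optimal error. The two operators determine the number, the energies and the span of the localized states. They need not determine the individual states, which can mix the valleys. The resolvent approximation extends to two-dimensional strains of bounded gradient. The Landau-gauge and triaxial deformations both produce a constant pseudo-magnetic field, but on the lattice only the triaxial one has exactly flat nonzero Landau levels.

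\appendix

\section{The Landau-gauge deformation: proof of Theorem \ref{thm:landau}}\label{app:landau}

We use two consequences of the polar decomposition of a closed, densely defined operator $Q$. First, $\cM[Q]$ is the direct sum of zero on $\ker Q^*\oplus\ker Q$ and of copies of $\pm(Q^*Q)^{1/2}$ restricted to $(\ker Q)^\perp$. Second,
\begin{equation}\label{eq:ladder}
\dim\ker Q=1,\quad\ker Q^*=0\qquad\Longrightarrow\qquad Q^*Q\cong0\oplus QQ^*,
\end{equation}
where $\cong$ denotes unitary equivalence and the first summand is one-dimensional.

\paragraph{Separation of the valleys.}
Here $\epsilon_m=\gamma m$, and multiplication by $m$ becomes $i\partial_\theta$. By \eqref{eq:symbol}, $T$ acts on Fourier transforms as
\[
c+is+(2+\gamma)\cos\theta+2\gamma\big(\sin\theta\,\partial_\theta+\tfrac12\cos\theta\big).
\]
On each of $(0,\pi)$ and $(-\pi,0)$, put $y=\log|\tan\frac\theta2|$ and multiply by $|\sin\theta|^{1/2}$. This is a unitary map onto $L^2(\R,dy)$. It turns $\cos\theta$ into $-\tanh y$, and the operator in parentheses into $\partial_y$. Thus $T$ becomes two copies of
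\[
2\gamma\partial_y-a_0\tanh y+c+is .
\]
The associated operator $\cM[\,\cdot\,]$ is self-adjoint on $H^1$. Trigonometric polynomials are mapped into $H^1$, so by Lemma \ref{lem:sa} the equivalence holds for the self-adjoint operators.

Conjugating by $e^{-isy/(2\gamma)}$ removes the term $is$. The reflection $y\mapsto-y$ then gives $Q(a_0)$ if $\gamma<0$ and $Q(a_0)^*$ if $\gamma>0$, where
\[
Q(a)=\alpha\partial_y+a\tanh y+\frac{a_0c}a,\qquad\alpha=2|\gamma|,\quad a>0.
\]
In both cases $H^\delta(q)\cong\cM[Q(a_0)]\oplus\cM[Q(a_0)]$.

\paragraph{Factorization.}
Consider the Rosen--Morse operators and the constants
\[
K(a)=-\alpha^2\partial_y^2+a_0^2+c^2+2a_0c\tanh y-a(a+\alpha)\sech^2y,\qquad
\lambda(a)=(a_0-c)^2-\Big(a-\frac{a_0c}a\Big)^2 .
\]
Direct multiplication gives
\[
K(a)=Q(a)^*Q(a)+\lambda(a),\qquad K(a-\alpha)=Q(a)Q(a)^*+\lambda(a).
\]
Let $a_*=\sqrt{a_0c}$, and note that $a_0>a_*$. If $a>a_*$, the function $a\tanh y+a_0c/a$ has a negative limit at $-\infty$ and a positive limit at $+\infty$. Then \eqref{eq:ladder} applies to $Q(a)$. Let $n_*$ be the first index with $a_{n_*}\le a_*$. Since $\lambda(a_0)=0$,
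\[
Q(a_0)^*Q(a_0)=K(a_0)\cong\lambda(a_0)\oplus\dots\oplus\lambda(a_{n_*-1})\oplus K(a_{n_*}).
\]
The numbers $\lambda(a_n)=E_n(q)^2$, for $n<n_*$, increase strictly and lie below $(a_0-c)^2$.

We have $K(a_*)\ge(a_0-c)^2$. For $c>0$ this follows from the factorization, and for $c=0$ it is immediate. Since $-\alpha\le a_{n_*}\le a_*$, we also have $a_{n_*}(a_{n_*}+\alpha)\le a_*(a_*+\alpha)$. Hence $K(a_{n_*})\ge K(a_*)\ge(a_0-c)^2$. Finally, the potential of $K(a_0)$ tends to $(a_0\pm c)^2$ at $\pm\infty$, so its essential spectrum is $[(a_0-c)^2,\infty)$. The theorem follows.\qed

\section{The triaxial deformation: proof of Theorem \ref{thm:triaxial}}\label{app:triaxial}

\paragraph{Fourier representation.}
For this deformation $g_\nu(\bm X)=2t_1\bm e_\nu\cdot\bm X$. Put $N=1/(t_1\delta^2)$ and $\beta=3/N$, so that $\varkappa=|N+1|$. Write the $A$ site $\bm x\in\Lambda$ as $\sum_\nu j_\nu\bm e_\nu$, with $j\in\Z^3$ and $j_1+j_2+j_3=0$. The $B$ site of the cell $\bm x$ is at $\bm x-\bm e_1$. Label it in the same way by a triple with sum $-1$. The $A$ site $j$ is joined to the three $B$ sites obtained by lowering one coordinate $j_\nu$ by $1$. The corresponding hopping coefficient is $\beta(j_\nu+N/3)$.

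Represent a function $v$ on either sublattice by $F(\theta)=\sum_jv(j)e^{ij\cdot\theta}$, for $\theta\in\R^3$. Under $\theta\mapsto\theta+(t,t,t)$, the function $F$ is invariant on the $A$ sublattice and is multiplied by $e^{-it}$ on the $B$ sublattice. Put
\[
z_\nu=e^{i\theta_\nu},\qquad\Theta=\tfrac13(\theta_1+\theta_2+\theta_3),\qquad V=-i\sum_\nu z_\nu^{-1}\partial_{\theta_\nu}.
\]
Then $Vz_\nu=1$ for each $\nu$, and
\begin{equation}\label{eq:TV}
\mathbf T^*=\beta\sum_\nu z_\nu^{-1}\Big(-i\partial_{\theta_\nu}+\frac N3\Big)=\beta\,e^{-iN\Theta}\,V\,e^{iN\Theta}.
\end{equation}
We work on the convex sets $\mathcal O_\pm=\pm\{\theta_1<\theta_2<\theta_3<\theta_1+2\pi\}$. Their slices at $\theta_1=0$ fill the torus of the variables $(\theta_2,\theta_3)$, up to a null set. The integral of $|F|^2$ over the two slices is $(2\pi)^2\|v\|^2$.

\paragraph{Passing to two half-planes.}
Define
\[
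\Delta=z_2-z_1,\qquad Z=\frac{z_3-z_1}{\Delta}=x+iy,\qquad W=Z(1-Z).
\]
On $\mathcal O_\pm$ we have $\arg Z=\frac12(\theta_3-\theta_2)$ and $\arg(Z-1)=\frac12(\theta_3-\theta_1)$. Hence $Z$ maps the slice of $\mathcal O_\pm$ diffeomorphically onto $\{\pm y>0\}$, and
\begin{equation}\label{eq:geom}
d\theta_2\,d\theta_3=\frac{4|y|}{|W|^2}\,dx\,dy,\qquad|\Delta W|=|Z|\,|z_3-z_2|=2|y|,\qquad\overline Z=Z\,\frac{z_2}{z_3}.
\end{equation}
Since $Vz_\nu=1$, it follows that
\begin{equation}\label{eq:V}
V\Delta=VZ=0,\qquad V\overline Z=\overline Z\,(\overline z_2-\overline z_3)=\overline{\Delta W}.
\end{equation}
Choose continuous logarithms of $\Delta$ and $W$ on each of $\mathcal O_\pm$, and set
\[
\mu_A=e^{-iN\Theta}\Delta^NW^{N+1}|y|^{-N-1/2},\qquad\mu_B=\frac{i\,\overline{\Delta W}}{2y}\,\mu_A .
\]
Under $\theta\mapsto\theta+(t,t,t)$, the function $\mu_A$ is invariant and $\mu_B$ is multiplied by $e^{-it}$. By \eqref{eq:geom}, $|\mu_A|^2=|\mu_B|^2=4^N|W|^2/|y|$. So, up to one common constant, the maps $f\mapsto\mu_Af(x,y)$ and $f\mapsto\mu_Bf(x,y)$ are unitary from $L^2(\R^2,dx\,dy)$ onto the two sublattice spaces. By \eqref{eq:TV}, \eqref{eq:V} and $\partial_{\overline Z}=\frac i2(\partial_y-i\partial_x)$,
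\[
\mathbf T^*(\mu_Af)=\beta\mu_A\overline{\Delta W}\,|y|^{N+1/2}\partial_{\overline Z}\big(|y|^{-N-1/2}f\big)=\beta\mu_B\,\mathcal Rf,
\qquad\mathcal R=y\partial_y-iy\partial_x-N-\tfrac12 .
\]

To identify the domains we use Chernoff's theorem \cite{Chernoff}. On a complete Riemannian manifold, a symmetric first-order differential operator with smooth coefficients, whose principal symbol is bounded on unit covectors, is essentially self-adjoint on $C_c^\infty$. After conjugation by $|y|$, this applies to $\cM[\mathcal R^*]$ on each half-plane with the hyperbolic metric. Functions in $C_c^\infty(\{y\ne0\})$ correspond to smooth functions on the torus. These are rapidly decaying sequences, which lie in the domain of $H^\delta$. Therefore $H^\delta\cong\beta\cM[\mathcal R^*]$.

\paragraph{Factorization.}
Take the Fourier transform in $x$, with dual variable $\xi$. Then put $e^t=|\xi y|$ and multiply by $|y|^{1/2}$. This unitary transformation turns $\mathcal R$ into
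\[
\partial_t\pm e^t-(N+1),\qquad\pm=\operatorname{sgn}(\xi y).
\]
The operator does not otherwise depend on $\xi$, so each sign occurs with infinite multiplicity. If $N+1<0$, replace these operators by minus their adjoints, which does not change $\cM[\,\cdot\,]$ up to unitary equivalence. With $Q(a)=\partial_t+e^t-a$, we conclude that $H^\delta$ is equivalent to infinitely many copies of
\[
|\beta|\,\cM[Q(\varkappa)]\ \oplus\ |\beta|\,\cM[Q(-\varkappa)].
\]
The Morse operators $K(a)=-\partial_t^2+e^{2t}-(2a+1)e^t+\varkappa^2$ are essentially self-adjoint on $C_c^\infty$, and their essential spectrum is $[\varkappa^2,\infty)$. They satisfy
\[
K(a)=Q(a)^*Q(a)+\varkappa^2-a^2,\qquad K(a-1)=Q(a)Q(a)^*+\varkappa^2-a^2 .
\]
For $a\le0$ we have $K(a)\ge K(0)\ge\varkappa^2$. In particular, $\cM[Q(-\varkappa)]$ has no spectrum in $(-\varkappa,\varkappa)$. For $a>0$, the kernel of $Q(a)$ is spanned by $\exp(at-e^t)$, and $\ker Q(a)^*=0$. By \eqref{eq:ladder}, the spectrum of $Q(\varkappa)^*Q(\varkappa)=K(\varkappa)$ below $\varkappa^2$ consists of the eigenvalues
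\[
\varkappa^2-(\varkappa-n)^2=n(2\varkappa-n),\qquad0\le n<\varkappa .
\]
Since $|\beta|=3|t_1|\delta^2$ and $|\beta|\varkappa=3(1+t_1\delta^2)$, the theorem follows.\qed

\end{document}
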